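# DARK MATTER CONSTRAINTS FROM MEMBRANE INSTANTONS IN HETEROTIC M-THEORY WITH FIVE-BRANE DOMINANCE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Dark matter constraints on five-brane dominated supersymmetry breaking have assumed a stable neutralino. This assumption is shown to fail generically when the five-brane wraps an elliptic curve along which the Wilson line breaks $SU(5)$. The five-brane gaugino is then the lightest supersymmetric particle. Its mass and its mixing with the bino come from one open membrane instanton, and both are obtained in closed form. Neutralino dark matter requires a membrane action above about 50, whatever the value of $\tan\beta$. For an action near 21 the five-brane gaugino is estimated to have the observed abundance, and the earlier upper bounds on sparticle masses are removed.

---

Five-branes give heterotic M-theory [1] vacua that have no perturbative string description, and the auxiliary fields of their position moduli can break supersymmetry [2]. They also carry gauge fields. A five-brane wrapped on a curve of genus $g$ supports $g$ abelian vector multiplets, whose couplings are the periods of the curve [2].

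Dark matter in the five-brane dominated limit was studied by Bailin, Kraniotis and Love [3]. From the relic abundance they obtained lower bounds on $\tan\beta$ and upper bounds on the spectrum; the heaviest neutralino in their table has a mass of 106 GeV. Cerdeño and Muñoz [4] revised the soft terms and detection rates using a corrected effective action (see [5]). The soft terms are universal in both treatments, so the strongest present constraints are those on the constrained MSSM, where the main survivor is a Higgsino of about 1.1 TeV [6].

All of these analyses take the neutralino to be stable. A light hidden gaugino is known to spoil this [7,8], but its mass and mixing are usually treated as free parameters. They have recently been derived for the Ramond–Ramond gauginos of type IIB vacua [9]. We know of no such calculation for five-branes.

In this letter we perform it for a five-brane on an elliptic curve $\Sigma$. We obtain the neutralino lifetime in terms of the parameters that determine the soft terms. This gives a new dark matter constraint, which no choice of annihilation mechanism can evade, and a new dark matter candidate.

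We use the notation of [3], with one five-brane of charge $\beta_1$ at position $z={\rm Re}\,Z$, and we take $z\le 1/2$. The gauge kinetic functions are

$$f_O=S+[\beta_O+\beta_1(1-Z)^2]T,\qquad f_H=S+[\beta_H+\beta_1Z^2]T. \tag{1}$$

Put $b_O=\beta_O+\beta_1(1-z)^2$ and $e_O=b_O\,{\rm Re}\,T/{\rm Re}\,S$. Five-brane dominance means $F^S=F^T=0$. For numerical examples we use the five-brane Kähler metric of [3], $\partial_Z\partial_{\bar Z}K_5=1$. With $\xi=\beta_1e_O/b_O$, the soft masses are then

$$\frac{|M_{1/2}|}{m_{3/2}}=\frac{\sqrt3\,\xi(1-z)}{1+e_O},\qquad \frac{m_0^2}{m_{3/2}^2}=1-\frac{3\left[\frac12\xi(3+e_O)-\xi^2(1-z)^2\right]}{(3+e_O)^2}. \tag{2}$$

We assume $R$-parity, real moduli, and vanishing auxiliary fields for all moduli other than $S,T,Z$. The observable $E_8$ is broken by an $SU(5)$ bundle $V$ and a Wilson line. We take $V$ to be semistable on $\Sigma$, so that the gauge field on $\Sigma$ can be represented by a flat connection.

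The effect we need comes from a Euclidean membrane that wraps the five-brane's curve and stretches to the observable wall. Its amplitude is $e^{-\mathcal Z}$ times a coefficient, where $\mathcal Z$ is the complexified action. Holomorphy and the axionic shift symmetries make the coefficient independent of $S$, $T$ and $Z$, up to terms containing further instantons. As in [10], it may therefore be evaluated where the curve is large and the membrane is short.

In that regime the membrane is a single E-string [11]. It ends on the five-brane, so it cannot move in the Calabi–Yau directions. Its fields are the four spacetime coordinates, a level-one $E_8$ current algebra, and two-component right-moving fermions valued in $\mathcal O\oplus K_\Sigma$. There are thus $2+2g$ fermion zero modes. For $g=0$ they give a superpotential [5], and for $g\ge2$ they give higher F-terms (compare [12]). For $g=1$ they correct the gauge kinetic functions.

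For $g=1$ the canonical bundle $K_\Sigma$ is trivial. The amplitude then depends only on the modulus $\tau=\tau_1+i\tau_2$ of $\Sigma$ and on the flat $E_8$ connection $m$. It consequently equals the amplitude in the E-string theory on $R^4\times T^2$, whose prepotential is known [13]. Omitting terms independent of the five-brane scalar $\phi$,

$$\mathcal F=\frac{\tau\phi^2}{2}-\frac{\phi\,m\cdot m}{2}-\frac{i}{8\pi^3}\,e^{2\pi i\phi}\,\frac{\Theta(m)}{\eta(\tau)^{12}}+O(e^{4\pi i\phi}),\qquad \Theta(m)=\sum_{p\in E_8}q^{p^2/2}e^{2\pi ip\cdot m}, \tag{3}$$

where $q=e^{2\pi i\tau}$. The instanton term is that of eqs. (1.7) and (3.2) of Eguchi and Sakai, with a factor $q^{1/2}$ absorbed in $\phi$.

The second term of (3) is the Green–Schwarz coupling. To check its coefficient, take a lattice vector $v$ and shift $m\to m+\tau v$, $\phi\to\phi+v\cdot m+\tau v^2/2$. This leaves the instanton term unchanged, and it leaves the dual period $\partial\mathcal F/\partial\phi$ unchanged only for the coefficient shown.

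Let $V_5$ be the five-brane vector multiplet and $\lambda_5$ its gaugino. Hypercharge is the vector $Y=(-\frac13,-\frac13,-\frac13,\frac12,\frac12)$, with $Y\cdot Y=5/6$. The gauge kinetic matrix, normalized so that ${\rm Re}\hat f=8\pi^2/g^2$, is $\hat f_{ij}=-4\pi i\,\partial_i\partial_j\mathcal F$, where $\partial_5=\partial/\partial\phi$ and $\partial_Y=Y\cdot\partial/\partial m$. Its classical part is

$$\hat f_{55}=-4\pi i\tau,\qquad \hat f_{5Y}=4\pi i\,Y\cdot m,\qquad \hat f_{YY}=\tfrac53\,(2\pi i\phi)+\cdots. \tag{4}$$

The first two entries do not depend on $S$, $T$ or $Z$, so $\lambda_5$ is massless at this order. The kinetic mixing is harmless. Write $m=b+\tau a$ with $a,b$ real. The substitution $V_5\to V_5+(Y\cdot a)V_Y$ turns $\hat f_{5Y}$ into the imaginary constant $4\pi i\,Y\cdot b$. No light field is charged under $V_5$, so the whole multiplet decouples, in agreement with the general analysis of [7].

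The instanton lifts this decoupling. In the new basis the term of (3) labelled by $p$ has five-brane charge 1 and hypercharge $Y\cdot(p+a)$. Completing the square in $\Theta$, and setting $\mathcal Z=-2\pi i(\phi-\tau a^2/2-a\cdot b)$, we obtain

$$\delta\hat f_{55}=2\tau_2P_0\,e^{-\mathcal Z},\qquad \delta\hat f_{5Y}=2\sqrt{\tau_2}\,P_1\,e^{-\mathcal Z}, \tag{5}$$

$$P_n=\frac{\tau_2^{\,n/2-1}}{\eta^{12}}\sum_{p\in E_8+a}(Y\cdot p)^n\,q^{p^2/2}e^{2\pi ip\cdot b},\qquad n=0,1. \tag{6}$$

A membrane ending on the hidden wall is blind to hypercharge. It contributes only to $\hat f_{55}$, and is subleading for $z<1/2$.

The action $S_M={\rm Re}\,\mathcal Z$ is not a new parameter. By (4), the unified coupling $\frac35\hat f_{YY}$ varies as $-\mathcal Z$ when the five-brane is moved with the geometry on its far side held fixed, that is, at fixed $f_H$ and $T$. On the other hand (1) gives

$$f_O-f_H=(\beta_O-\beta_H+\beta_1-2\beta_1Z)T.$$

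Hence $\mathcal Z=2\beta_1ZT$ in the units of (1), the additive constant being fixed by the shrinking of the membrane at $z=0$. In these units ${\rm Re}f_O=(1+e_O)\,{\rm Re}\,S$ corresponds to $2\pi/\alpha_O$, where $\alpha_O$ is the unified coupling. Therefore

$$S_M=\frac{4\pi}{\alpha_O}\,\frac{\beta_1z}{b_O}\,\frac{e_O}{1+e_O}. \tag{7}$$

We take $\alpha_O=1/24$ in what follows.

We next determine when $P_1\ne0$. Under $E_8\supset SU(5)\times SU(5)$ write $m=m_W+m_V$. Here $m_W=(x,x,x,y,y)$, with $3x+2y=0$, is the Wilson line on $\Sigma$, and $m_V$ describes $V|_\Sigma$. The Wilson line breaks $SU(5)$ on $\Sigma$ exactly when $x-y\notin\mathbb Z+\tau\mathbb Z$. *We claim that in this case $P_1$ vanishes only on a divisor in the space of $m_V$, and that otherwise it vanishes identically.*

To prove this, let $\theta_k$ be the theta sum over $SU(5)$ weights of five-ality $k$. Then

$$\Theta=\sum_{k=0}^4\theta_k(m_W)\,\theta_{2k}(m_V).$$

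Up to a non-zero factor, $P_1$ equals $D\Theta$, where $D=(2\pi i)^{-1}\partial_Y+Y\cdot a$. The five functions $\theta_k(m_V)$ have disjoint Fourier supports and so are linearly independent. Thus $P_1$ vanishes for all $m_V$ only if $D\theta_k(m_W)=0$ for every $k$.

Now let $\vartheta(u)=\sum_nq^{n^2/2}e^{2\pi inu}$. Sorting the vectors of $\mathbb Z^5$ by the sum $N$ of their components gives, for $\sum m_i=0$,

$$\prod_{i=1}^5\vartheta(u+m_i)=\sum_{N\in\mathbb Z}q^{N^2/10}e^{2\pi iNu}\,\theta_N(m).$$

If every $D\theta_k$ vanished at $m_W$, applying $D$ to this identity would give

$$\frac{\vartheta'}{\vartheta}(u+y)-\frac{\vartheta'}{\vartheta}(u+x)+2\pi i\,Y\cdot a=0\quad\text{for all }u.$$

The poles of the first two terms cancel only if $x-y\in\mathbb Z+\tau\mathbb Z$, which proves the first statement.

Conversely, suppose $x-y\in\mathbb Z+\tau\mathbb Z$. Then each reflection in a root of the first $SU(5)$ preserves both $E_8+a$ and the factor $q^{p^2/2}e^{2\pi ip\cdot b}$. The weighted sum of the vectors $p$ is therefore orthogonal to these roots, and hence to $Y$. This completes the proof.

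Such five-branes occur in the one-modulus, unit-charge setting of [3]. Consider the threefold in $P^5$ defined by

$$\sum_{k=0}^2(x_k^3+y_k^3)=0,\qquad \sum_{k=0}^2c_k\,x_ky_k(x_k-y_k)=0, \tag{8}$$

divided by the $Z_3$ that multiplies $(x_k,y_k)$ by $\omega^k$, with $\omega=e^{2\pi i/3}$. The binary cubics $x^3+y^3$ and $xy(x-y)$ have no common root, so the action is free.

The threefold is smooth for generic $c_k$. At a singular point there would be one value of $s$ for which every non-zero pair $(x_k,y_k)$ is a double root of $x^3+y^3+sc_kxy(x-y)$. For generic $c_k$ this allows only one non-zero pair, and the two cubics would then have a common root.

The plane cubic $y_k=0$ descends to an elliptic curve with $\beta_1=1$. The Wilson line ${\rm diag}(\omega,\omega,\omega,1,1)$ is non-trivial on it, because its preimage is connected.

In fact every smooth unit-charge curve on this manifold is either rational or of this type. Its preimage has degree three. If the preimage is disconnected, it consists of three lines. If it is connected, it cannot be rational, since $Z_3$ has no free action on $P^1$, and so it is a plane cubic.

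To see the size of the prefactors, take $\tau=i$, $m_W=2Y$ and $m_V=(0,\frac15,\frac25,-\frac25,-\frac15)$. The characters of the $\mathbf 5$ and $\mathbf{10}$ of $V$ vanish at this point. The sums in (6) are then $1-3q+O(q^2)$ for $n=0$ and $-5\sqrt3\,iq+O(q^2)$ for $n=1$. The 2160 vectors with $p^2=4$ have mean $(Y\cdot p)^2=5/12$, so they contribute at most $2160q^2$ and $1395q^2$ respectively. Higher shells are negligible. With $\eta(i)^{12}=0.0423$ we get

$$|P_0|=23.5\pm0.2,\qquad |P_1|=0.38\pm0.12. \tag{9}$$

We use these as sample values. They enter the bounds below only through logarithms.

The gaugino mass matrix is

$$M_{ij}=\frac{F\cdot\partial\hat f_{ij}}{2\sqrt{{\rm Re}\hat f_{ii}\,{\rm Re}\hat f_{jj}}}.$$

Define $r=-F\cdot\partial\mathcal Z/F\cdot\partial f_O$, with both quantities in the same units. For five-brane dominance with (1), $r=1/(1-z)$. For the corrected action used in [4], $r=1$, and $e_O$ in (7) is replaced by the quantity called $\sigma e_O$ there. An admixture of $F^S$ or $F^T$ only changes $r$.

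Writing $F^{\mathcal Z}=F\cdot\partial\mathcal Z$, equations (4) and (5) give

$$M_1=-\frac{5g'^2F^{\mathcal Z}}{48\pi^2r},\qquad M_{5Y}=-\frac{g'F^{\mathcal Z}P_1e^{-\mathcal Z}}{\sqrt{32\pi^3}},\qquad M_{55}=-\frac{F^{\mathcal Z}P_0e^{-\mathcal Z}}{4\pi},$$

and $M_{1/2}=-\alpha_OF^{\mathcal Z}/4\pi r$. The light eigenstate is almost pure $\lambda_5$. Its bino component $\epsilon=|M_{5Y}/M_1|$ and its mass $m_5$ are

$$\boxed{\;g'\epsilon=\frac{6\sqrt{2\pi}}{5}\,|rP_1|\,e^{-S_M},\qquad m_5=\frac{|rP_0|}{\alpha_O}\,e^{-S_M}\,|M_{1/2}|\;} \tag{10}$$

The auxiliary field cancels in $\epsilon$, so the mixing is independent of $K_5$ and $m_{3/2}$. The product $g'\epsilon$ is renormalization group invariant at one loop. Since $m_5\ll|M_1|$, the neutralino is not the lightest supersymmetric particle.

We now compute its decay rate, taking $M_1>0$. A pure bino decays to $\lambda_5f\bar f$ by exchange of a sfermion of hypercharge $Y_f$. There are two diagrams, which do not interfere when $m_5$ is neglected. If $s$ is the squared momentum of the sfermion, each has spin-averaged squared amplitude $2g'^4Y_f^4\epsilon^2s(M_1^2-s)/(m_{\tilde f}^2-s)^2$. Hence

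$$\Gamma_f=\frac{g'^4Y_f^4\epsilon^2}{64\pi^3M_1^3}\int_0^{M_1^2}\frac{s(M_1^2-s)^2}{(m_{\tilde f}^2-s)^2}\,ds\;\ge\;\frac{g'^4Y_f^4\epsilon^2M_1^5}{768\pi^3m_{\tilde f}^4}. \tag{11}$$

We keep only the right-handed selectron and smuon, whose common mass $m_{\tilde e}^2\simeq m_0^2+0.15M_{1/2}^2$ does not depend on $\tan\beta$ or $\mu$. With $g'^2=0.13$, the lifetime satisfies

$$t_\chi\le 6.7\times10^{-24}\,{\rm s}\ \left(\frac{\rm TeV}{M_1}\right)\left(\frac{m_{\tilde e}}{M_1}\right)^4\frac{e^{2S_M}}{|rP_1|^2}. \tag{12}$$

A Higgsino decays instead to $\lambda_5$ and a component of the light Higgs doublet. The squares of its two chiral couplings sum to $(g'\epsilon)^2/2$, so $\Gamma=(g'\epsilon)^2|\mu|/64\pi$.

Gamma-ray data bound the lifetime of TeV dark matter at the level of $10^{27}$–$10^{28}$ s [14]. We impose the weaker condition $t_\chi>10^{26}$ s. Neutralino dark matter then requires

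$$S_M>56.6+\ln|rP_1|+\tfrac12\ln\frac{M_1}{\rm TeV}-2\ln\frac{m_{\tilde e}}{M_1}\qquad\text{(bino)}, \tag{13}$$

$$S_M>59.7+\ln|rP_1|\qquad\text{(1.1 TeV Higgsino)}. \tag{14}$$

These conditions hold however the neutralino acquired its abundance. They therefore also restrict the coannihilation, resonance and Higgsino regions of [6]. The LHC gluino limit gives $M_1\gtrsim0.35$ TeV. For $|rP_1|\ge0.3$ and $m_{\tilde e}\le10M_1$, condition (13) then implies $S_M>50$.

Consider the example of [3], with $\beta_O=-2$, $\beta_1=1$ and $z=1/2$. Here

$$S_M=86.2\,\frac{|e_O|}{1+e_O}=174\,\frac{|M_{1/2}|}{m_{3/2}}.$$

For $e_O\ge-0.6$, equation (2) gives $m_{\tilde e}\le m_{3/2}$. Using $M_1=0.43|M_{1/2}|$, we have $m_{\tilde e}/M_1\le405/S_M$. With (9), condition (13) implies $S_M-2\ln S_M>43.8$, or $S_M>51.7$. Thus

$$e_O<-0.37,\qquad |M_{1/2}|>0.29\,m_{3/2}, \tag{15}$$

for all $\tan\beta$ and both signs of $\mu$. Changing $|P_1|$ by a factor of ten, or the lifetime limit by a factor of a hundred, moves the bound on $e_O$ by about 0.01.

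The constraint is stronger when the five-brane is closer to the observable wall or when $|\beta_O|$ is larger, as Table 1 shows. In its last three rows, neither of the values $e_O=-0.4$ and $-0.6$ studied in [3] allows neutralino dark matter.

| $\beta_O$ | $z$ | $S_M$ at $e_O=-0.4$ | $S_M$ at $e_O=-0.6$ | $e_O$ at $S_M=50$ | $e_O$ at $S_M=21$ |
|---|---|---|---|---|---|
| $-2$ | 0.5 | 57 | 129 | $-0.37$ | $-0.20$ |
| $-2$ | 0.25 | 35 | 79 | $-0.49$ | $-0.29$ |
| $-2$ | 0.1 | 17 | 38 | $-0.66$ | $-0.45$ |
| $-5$ | 0.5 | 21 | 48 | $-0.61$ | $-0.40$ |
| $-5$ | 0.25 | 11 | 25 | $-0.75$ | $-0.55$ |

*Table 1: The membrane action (7) for $\beta_1=1$ and $\alpha_O=1/24$.*

For smaller $S_M$ the neutralino is gone before nucleosynthesis, and the dark matter can be $\lambda_5$. We estimate its abundance at leading order, assuming reheating above the sfermion masses.

Sfermions decay to $f\lambda_5$ with width $(g'\epsilon)^2Y_f^2m_{\tilde f}/8\pi$ [7]. For parents $B$ with $g_B$ states, the freeze-in abundance is [15]

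$$\Omega h^2=\frac{1.09\times10^{27}}{g_*^{3/2}}\;m_5\sum_B\frac{g_B\Gamma_B}{m_B^2}.$$

Define a mean sfermion mass by $10/\bar m=\sum Y_f^2/m_{\tilde f}$, the sum running over complex scalars, for which $\sum Y_f^2=10$. Taking $g_*=200$ and inserting (10) gives

$$\Omega_5h^2\simeq6.7\times10^{25}\,|r^3P_1^2P_0|\,\frac{|M_{1/2}|}{\bar m}\,e^{-3S_M}. \tag{16}$$

The overall scale of supersymmetry breaking has cancelled. The observed value $\Omega h^2=0.12$ is reached at

$$S_M\simeq20.5+\tfrac13\ln\left(|r^3P_1^2P_0|\,\frac{|M_{1/2}|}{\bar m}\right). \tag{17}$$

Equation (16) omits scattering processes, which are of comparable size [7]. It also omits the thermal mass of the bino, which can be neglected only if the sleptons are lighter than about $3M_1$. In that regime we expect (16) to hold within a factor of a few. A factor of three shifts (17) by only 0.4. For heavier sleptons the last column of Table 1 is merely indicative.

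The third row of Table 1 lies in the controlled regime. At $e_O=-0.45$, equation (2) gives $|M_{1/2}|\simeq1.08\,m_{3/2}$ and $m_0\simeq0.91\,m_{3/2}$, so that $m_{\tilde e}\simeq2.2M_1$. The usual one-loop sfermion masses give $\bar m\simeq1.45|M_{1/2}|$. From (9), (10), (12) and (17) we find

$$S_M\simeq20.9,\qquad m_5\simeq0.5\ {\rm MeV}\left(\frac{|M_{1/2}|}{\rm TeV}\right),\qquad t_\chi\lesssim10^{-3}\,{\rm s}\left(\frac{\rm TeV}{M_1}\right). \tag{18}$$

A stable bino with this spectrum would have $\Omega h^2\lesssim10^2(M_1/{\rm TeV})^2$ [16]. Its decay reduces this by the factor $m_5/M_1\simeq1.2\times10^{-6}$, so it supplies less than 3% of the dark matter for $M_1\le5$ TeV. The observed abundance is thus obtained for bino masses up to at least 5 TeV and gravitino masses up to at least 10 TeV. The largest values tabulated in [3] are 106 GeV and 750 GeV.

The predictions for detection depend on $S_M$ in the same way. Well above the bounds (13) and (14), the rates of [3,4] are unchanged. Near those bounds, neutralino decay could be seen in gamma rays. Near (17), the scattering amplitude of $\lambda_5$ on nuclei is suppressed by $\epsilon^2\sim10^{-17}$, and no direct signal is expected.

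In summary, for an elliptic five-brane threaded by the Wilson line, one membrane instanton decides the identity of the dark matter. Equations (7) and (10) give the mass and mixing of the five-brane gaugino, and lead to the new constraints (13)–(15). The abundance (16) is a leading-order estimate, which opens a region with multi-TeV sparticles. These results do not apply to rational five-branes or on the locus $P_1=0$, and we have not determined the lifetime for $g\ge2$. As in [3], moduli stabilization and moduli cosmology have been left aside.
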